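\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cp}{\mathbin{\square}}
\newcommand{\esc}{\mathrel{\triangleright}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Partitionability of Cartesian products]{Partitionability of Cartesian products with a traceable factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $k$-partitionable if its vertices can be divided into at most $k$ connected sets of any prescribed sizes, and it is arbitrarily partitionable if this holds for every $k$. We prove that the Cartesian product of an arbitrarily partitionable graph and a graph with a Hamiltonian path is arbitrarily partitionable. This settles a conjecture of Baudon, Bensmail, Kalinowski, Marczyk, Przyby{\l}o and Wo\'zniak, who proved it when the second factor has at most four vertices. More generally, we prove that if $G$ is $k$-partitionable and $H$ is an $m$-vertex graph with a Hamiltonian path, then $G\cp H$ is $km$-partitionable. This applies to every $k$-connected graph $G$, and the value $km$ is best possible for all $k$ and $m$.
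\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

An $n$-vertex graph is \emph{arbitrarily partitionable} if, for every list of positive integers with sum $n$, its vertices can be divided into connected sets of those sizes. These graphs were introduced by Barth, Baudon and Puech \cite{BBP} and by Hor\v{n}\'ak and Wo\'zniak \cite{HW}. The property lies between two classical ones: it holds for every \emph{traceable} graph, meaning a graph with a Hamiltonian path, and it forces a matching that misses at most one vertex. It also restricts the structure of a graph considerably. For instance, arbitrarily partitionable trees have maximum degree at most four \cite{BF}. When the number of parts is bounded, the central result is the theorem of Gy\H{o}ri \cite{Gyori} and Lov\'asz \cite{Lovasz} that a $k$-connected graph can be divided into $k$ connected sets of any prescribed sizes.

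The Cartesian product of two traceable graphs is traceable. Baudon, Bensmail, Kalinowski, Marczyk, Przyby{\l}o and Wo\'zniak \cite{BBKMPW} studied the analogous question for partitions, and conjectured that $G\cp H$ is arbitrarily partitionable whenever $G$ is arbitrarily partitionable and $H$ is traceable. They proved this when $H$ has at most four vertices. They also proved it under the extra hypothesis that any chosen vertex of $G$ can be placed in any chosen part. Other cases follow from conditions that give the product a Hamiltonian path or cycle. For example, Kao and Weng \cite{KW} showed that $G\cp H$ is Hamiltonian if $G$ is connected and has a path factor, and $H$ is traceable of even order at least $4\Delta(G)-2$. See also \cite{HPS,LWM} for products of trees with odd paths and with cycles. Such conditions cannot cover all $G$ for any fixed $H$, as we explain in Remark~\ref{rem:nontraceable}.

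Here we prove the conjecture, as a special case of a sharp result on partitions with any number of parts. Section~\ref{sec:background} contains the definitions and a reduction to the product of a tree and a path. In Section~\ref{sec:closed} we construct sequences of vertex sets in a tree that allow a prescribed number of vertices to be passed from each copy of the tree to the next. In Section~\ref{sec:trees} we use them to prove the following, which is Theorem~\ref{the:tree}.

\begin{theorem*}
For every tree $T$, the product of $T$ and the $m$-vertex path can be divided into at most $m$ connected sets of any prescribed sizes.
\end{theorem*}

No assumption is made on the order or the degrees of $T$. In Section~\ref{sec:products} we deduce our main result, Theorem~\ref{the:main}.

\begin{theorem*}
Let $H$ be a traceable graph with $m$ vertices. If $G$ is $k$-partitionable, then $G\cp H$ is $km$-partitionable. In particular, if $G$ is arbitrarily partitionable, then so is $G\cp H$.
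\end{theorem*}

We apply this to $k$-connected graphs in Corollary~\ref{cor:GL}, and show in Proposition~\ref{prop:sharp} that $km$ cannot be increased. Section~\ref{sec:further} discusses products in which neither factor is traceable, which our results do not settle.

\section{Background}\label{sec:background}

All graphs are finite and simple. We write $[m]=\{1,\dots,m\}$, and $P_m$ for the path with vertices $1,\dots,m$ in that order. A set of vertices is \emph{connected} if it induces a connected subgraph. By convention the empty set is connected, so parts of size zero are allowed.

\begin{definition}\label{def:partitionable}
Let $G$ be an $n$-vertex graph. A sequence $(a_1,\dots,a_k)$ of nonnegative integers with sum $n$ is \emph{realizable} in $G$ if $V(G)$ is the disjoint union of connected sets $V_1,\dots,V_k$ with $|V_i|=a_i$ for all $i$. The graph $G$ is \emph{$k$-partitionable} if every such sequence of length $k$ is realizable in $G$.
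\end{definition}

Realizability does not depend on the order of the terms or on the number of zeros, and it is preserved by adding edges to $G$. Thus $G$ is $1$-partitionable if and only if it is connected, and an $n$-vertex graph is arbitrarily partitionable if and only if it is $n$-partitionable.

\begin{example}\label{ex:basic}
A path is arbitrarily partitionable, since it can be cut into consecutive subpaths of any sizes. The claw $K_{1,3}$ is not $2$-partitionable, since $(2,2)$ is not realizable in it.
\end{example}

Deleting the leaves of a spanning tree one at a time gives the following.

\begin{observation}\label{obs:subset}
A connected set $U$ has a connected subset of size $s$ for every $0\leq s\leq |U|$.
\end{observation}

The \emph{Cartesian product} $G\cp H$ has vertex set $V(G)\times V(H)$. Two of its vertices are adjacent if they agree in one coordinate and are adjacent in the other. The sets $V(G)\times\{i\}$ are the \emph{layers} of $G\cp P_m$, and for $X\subseteq V(G)$ we call $X\times\{i\}$ the \emph{copy} of $X$ in layer $i$. Each layer induces a graph isomorphic to $G$, and any $r$ consecutive layers induce a graph isomorphic to $G\cp P_r$.

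We use two classical theorems. The second is needed only for Corollary~\ref{cor:GL} and Proposition~\ref{prop:sharp}.

\begin{theorem}[Erd\H{o}s, Ginzburg and Ziv \cite{EGZ}]\label{the:EGZ}
Every sequence of $2m-1$ integers has $m$ terms whose sum is divisible by $m$.
\end{theorem}

\begin{theorem}[Gy\H{o}ri \cite{Gyori}, Lov\'asz \cite{Lovasz}]\label{the:GL}
Every $k$-connected graph is $k$-partitionable.
\end{theorem}

\subsection{The reduction to trees}\label{subsec:reduction}

We first gather the prescribed sizes into groups whose sums are divisible by $|V(H)|$, and assign a connected subgraph of $G$ to each group. Grouping of this kind goes back to the treatment of small factors in \cite{BBKMPW}. Theorem~\ref{the:EGZ} lets us control both the number of groups and their lengths.

\begin{lemma}\label{lem:reduction}
Let $H$ be an $m$-vertex graph such that $T\cp H$ is $m$-partitionable for every tree $T$. If $G$ is $k$-partitionable, then $G\cp H$ is $km$-partitionable.
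\end{lemma}

\begin{proof}
Let $G$ have $n$ vertices, and take a sequence of $km$ nonnegative integers with sum $nm$. Apply Theorem~\ref{the:EGZ} $k-1$ times, each time removing a group of $m$ terms whose sum is divisible by $m$. The remaining $m$ terms form a last group, and its sum is also divisible by $m$. Write the sum of the $i$th group as $mb_i$, so that $b_1+\dots+b_k=n$.

Divide $V(G)$ into connected sets $V_1,\dots,V_k$ with $|V_i|=b_i$. If $b_i=0$, then the $i$th group consists of zeros. Otherwise $G[V_i]$ has a spanning tree $T_i$, and the $i$th group is realizable in $T_i\cp H$ by hypothesis. The sets $V_i\times V(H)$ partition the vertices of $G\cp H$, so these realizations together realize the whole sequence.
\end{proof}

\section{The closed sets of a tree}\label{sec:closed}

Throughout this section and the next, $T$ is a tree with vertex set $V$ and $n=|V|$. Root $T$ at a centroid $c$, that is, a vertex such that every component of $T-c$ has at most $n/2$ vertices. Every tree has such a vertex. The vertex sets of the components of $T-c$ are the \emph{branches} of $T$.

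A set $X\subseteq V\setminus\{c\}$ is \emph{closed} if it contains all descendants of each of its vertices. In that case $V\setminus X$ contains the path from each of its vertices to $c$, which gives the following.

\begin{observation}\label{obs:closed}
If $X$ is closed, then $V\setminus X$ is connected.
\end{observation}

For arbitrary $X,Y\subseteq V$, write $X\esc Y$ if every component of $T[X]$ has a vertex outside $Y$. This holds, for instance, when $X$ and $Y$ are disjoint. The relation is useful for the following reason.

\begin{observation}\label{obs:twolayers}
If $Y$ is closed and $X\esc Y$, then the copy of $V\setminus Y$ in one layer of $T\cp P_m$ and the copy of $X$ in an adjacent layer together form a connected set.
\end{observation}

Indeed, the copy of $V\setminus Y$ is connected, and every component of the copy of $X$ has a neighbour in it.

We want long sequences $X_1\esc X_2\esc\cdots$ of closed sets with prescribed decreasing sizes. To construct them, fix a list of the branches in weakly decreasing order of size. Within each branch, fix a list of the vertices in weakly decreasing order of distance from $c$. For a family $\mathcal C$ of branches, concatenate the vertex lists of its members in the fixed order, and let $I(\mathcal C,y)$ be the set of the first $y$ vertices. This is a closed set, defined whenever $y$ is at most the total size of the members of $\mathcal C$. If $\mathcal C$ consists of all branches, we write $I(y)$. Thus $I(y)$ is defined for all integers $0\leq y\leq n/2$, and $I(y)\subseteq I(x)$ when $y\leq x$.

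The next definition measures how much room a closed set leaves for its successor.

\begin{definition}\label{def:good}
Let $X$ be closed. Let $\eps(X)$ be the total size of the branches disjoint from $X$. Let $\beta(X)$ be the maximum of $|B|-1$ over all branches $B\subseteq X$, with $\beta(X)=0$ if there is no such branch. We call $X$ \emph{good} if
$$\eps(X)+\beta(X)\geq |X|-1.$$
\end{definition}

\begin{lemma}\label{lem:good}
Let $Y$ be a closed set of size $y\leq n/2$. Then $Y$ is good in each of the following cases.
\begin{enumerate}
\item[(a)] The set $Y$ meets at most one branch.
\item[(b)] We have $Y=I(\mathcal C,y)$ for some family $\mathcal C$ of branches.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) we have $\eps(Y)\geq n-1-n/2\geq y-1$.

In case (b) we may assume, by (a), that $Y$ meets at least two branches. Let $B$ be the first of these and $B'$ the last. Every branch that meets $Y$, except possibly $B'$, is contained in $Y$. Hence
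$$|B'\setminus Y|\leq |B'|-1\leq |B|-1\leq\beta(Y).$$
Since $\eps(Y)=n-1-y-|B'\setminus Y|$, we obtain $\eps(Y)+\beta(Y)\geq n-1-y\geq y-1$.
\end{proof}

We now show that a good set has a good successor of every smaller size.

\begin{lemma}\label{lem:step}
Let $X$ be a good closed set, and let $y$ be an integer with $0\leq y<|X|\leq n/2$. Then there is a good closed set $Y$ with $|Y|=y$ and $X\esc Y$.
\end{lemma}

\begin{proof}
Write $\eps=\eps(X)$ and $\beta=\beta(X)$, and let $\mathcal C$ be the family of branches disjoint from $X$. If $y\leq\eps$, take $Y=I(\mathcal C,y)$. This set is disjoint from $X$, and it is good by Lemma~\ref{lem:good}(b).

Now suppose that $y>\eps$. Since $X$ is good, we have $y\leq\eps+\beta$. Hence $\beta\geq1$, and there is a branch $B\subseteq X$ with $|B|=\beta+1$. Choose a family $\mathcal F\subseteq\mathcal C$ that is minimal under inclusion subject to its total size $f$ being at least $y-\beta$. It exists because $\eps\geq y-\beta$. As $f\leq\eps<y$, we have
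$$1\leq y-f\leq\beta=|B|-1.$$
Let $Y$ consist of all branches in $\mathcal F$ and the first $y-f$ vertices of $B$. Then $Y$ is closed and has size $y$. The set $X\cap Y$ is a proper subset of $B$, and $B$ is a component of $T[X]$, so $X\esc Y$.

It remains to show that $Y$ is good. If $\mathcal F$ is empty, this follows from Lemma~\ref{lem:good}(a). Otherwise choose $A\in\mathcal F$. Minimality of $\mathcal F$ gives $f-|A|\leq y-\beta-1$. We also have $\eps(Y)=n-1-f-(\beta+1)$ and $\beta(Y)\geq|A|-1$. Therefore
$$\eps(Y)+\beta(Y)\geq n-3-\beta-(f-|A|)\geq n-2-y\geq y,$$
where the last inequality holds because $y+1\leq n/2$.
\end{proof}

\begin{proposition}\label{prop:chain}
For all integers $n/2\geq x_1>x_2>\dots>x_s\geq0$, there are closed sets $X_1,\dots,X_s$ such that $X_1=I(x_1)$, $|X_i|=x_i$ for all $i$, and $X_i\esc X_{i+1}$ for all $i<s$.
\end{proposition}

\begin{proof}
The set $I(x_1)$ is good by Lemma~\ref{lem:good}(b). Starting from it, apply Lemma~\ref{lem:step} $s-1$ times.
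\end{proof}

\begin{example}\label{ex:chain}
Let $T$ consist of three paths of three edges joined at an end vertex $c$, so that $n=10$. Call the branches $A,B,C$, and let $a_i\in A$ and $b_i\in B$ be at distance $i$ from $c$. For the sizes $5,4,3$ the construction gives
$$A\cup\{b_2,b_3\}\ \esc\ C\cup\{a_3\}\ \esc\ B.$$
The second set could not be disjoint from the first, because a nonempty closed set contains a leaf of every branch that it meets. Nor could it be $I(4)$, which contains the whole component $A$.
\end{example}

\section{The partitionability of a tree times a path}\label{sec:trees}

If $T\cp P_m$ is divided into $m$ parts, then their average size is $n$, the size of a layer. We will put each part of size less than $n$ inside a layer of its own, and distribute the rest of that layer among the larger parts. Two lemmas do this. The first shares the spare vertices of one layer among many large parts. It leaves a set of vertices at each end, to be absorbed later.

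\begin{lemma}\label{lem:share}
Let $r\geq1$, and let $0<y_1<\dots<y_r<d\leq n$ be integers. There are sets $L,R\subseteq V$, with $|L|=y_1$ and $|R|=d-y_r$, that have the following properties.
\begin{enumerate}
\item[(a)] The vertex set of $T\cp P_r$ is the disjoint union of $L\times\{1\}$, $R\times\{r\}$, a connected set of size $n-d$, and connected sets $W_1,\dots,W_{r-1}$ with $|W_i|=n+y_{i+1}-y_i$.
\item[(b)] Each of $V\setminus L$ and $V\setminus R$ contains a connected set of size $n-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $h\in[r]$ to minimize $|y_h-d/2|$. The statement is unchanged if we replace each $y_i$ by $d-y_{r+1-i}$, reverse the order of the layers and of the sets $W_i$, and interchange $L$ and $R$. We may therefore assume that $y_h\leq d/2\leq n/2$. Put $z_i=d-y_i$. If $h<r$, then $y_{h+1}$ is larger than $y_h$ and no closer to $d/2$, so $y_{h+1}\geq d-y_h$. In other words,
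\begin{equation}\label{eq:middle}
z_{h+1}\leq y_h.
\end{equation}

By Proposition~\ref{prop:chain} there are closed sets
$$I(y_h)=X_h\esc X_{h-1}\esc\cdots\esc X_1,\qquad |X_i|=y_i.$$
If $h<r$, then by \eqref{eq:middle} the same proposition also gives closed sets
$$I(z_{h+1})=Z_{h+1}\esc Z_{h+2}\esc\cdots\esc Z_r,\qquad |Z_i|=z_i.$$
The set $V\setminus X_h$ is connected and has $n-y_h>n-d$ vertices. Choose a connected subset $S$ of it with $|S|=n-d$, and put
$$Z_h=V\setminus(X_h\cup S).$$
Then $|Z_h|=z_h$. The set $Z_h$ need not be closed. However, if $h<r$, then \eqref{eq:middle} gives $Z_{h+1}\subseteq X_h$. Hence $Z_h$ and $Z_{h+1}$ are disjoint, and $Z_h\esc Z_{h+1}$.

Set $L=X_1$ and $R=Z_r$, take $S\times\{h\}$ as the connected set of size $n-d$, and define
$$W_i=\begin{cases}
\bigl((V\setminus X_i)\times\{i\}\bigr)\cup\bigl(X_{i+1}\times\{i+1\}\bigr)&\text{if }1\leq i<h,\\[2pt]
\bigl(Z_i\times\{i\}\bigr)\cup\bigl((V\setminus Z_{i+1})\times\{i+1\}\bigr)&\text{if }h\leq i<r.
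\end{cases}$$
These sets divide layer $i<h$ into the copies of $X_i$ and its complement, layer $h$ into the copies of $X_h$, $S$ and $Z_h$, and layer $i>h$ into the copies of $Z_i$ and its complement. So every vertex is used exactly once. Each $W_i$ is connected by Observation~\ref{obs:twolayers}. Its size is $n-y_i+y_{i+1}$ in the first case and $z_i+n-z_{i+1}=n+y_{i+1}-y_i$ in the second. This proves (a).

For (b), the set $L$ is closed and has fewer than $d$ vertices, so Observations~\ref{obs:closed} and~\ref{obs:subset} give the required subset of $V\setminus L$. If $h<r$, the same argument applies to $R$. If $h=r$, then $V\setminus R$ contains $S$.
\end{proof}

The second lemma gives the spare vertices of many layers to a single large part.

\begin{lemma}\label{lem:collect}
Let $U\subseteq V$ be connected, let $t\geq0$, and let $0\leq s_1\leq\dots\leq s_t\leq|U|$ be integers. Then the vertex set of $T\cp P_{t+1}$ is the disjoint union of connected sets of sizes $s_1,\dots,s_t$ and a connected set $Q$ that contains the whole first layer and the copy of $V\setminus U$ in the last layer.
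\end{lemma}

\begin{proof}
By Observation~\ref{obs:subset} there are connected sets $S_1\subseteq\dots\subseteq S_t\subseteq U$ with $|S_j|=s_j$. Take the sets $S_j\times\{j+1\}$, and let $Q$ consist of all other vertices. Then $Q$ contains the two stated sets. Since the $S_j$ are nested, $(v,i)\in Q$ with $i>1$ implies $(v,i-1)\in Q$. Thus every vertex of $Q$ is joined within $Q$ to the first layer, and $Q$ is connected.
\end{proof}

We now use these two constructions alternately along the path.

\begin{theorem}\label{the:tree}
For every tree $T$ and every $m\geq1$, the graph $T\cp P_m$ is $m$-partitionable.
\end{theorem}

\begin{proof}
We use induction on $m$. The case $m=1$ holds because $T$ is connected. Let $m\geq2$, and take a sequence of $m$ nonnegative integers with sum $nm$. Suppose that some $t$ of its terms have sum $nt$, where $0<t<m$. By induction we can realize these terms in the first $t$ layers and the other terms in the last $m-t$ layers. So we assume from now on that there are no such terms.

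In particular no term equals $n$, and we may write the terms as
$$n+e_1,\ \dots,\ n+e_p,\qquad n-d_1,\ \dots,\ n-d_q,$$
where $p,q\geq1$, $p+q=m$, every $e_i$ is positive, and
\begin{equation}\label{eq:sorted}
n\geq d_1\geq d_2\geq\dots\geq d_q\geq1.
\end{equation}
Put $E_i=e_1+\dots+e_i$ and $D_j=d_1+\dots+d_j$, so that $E_0=D_0=0$ and $E_p=D_q$. If $E_i=D_j$ with $0<i<p$, then $i+j$ of the terms have sum $n(i+j)$, and $0<i+j<m$. This has been excluded. Hence each of $E_1,\dots,E_{p-1}$ lies in exactly one of the open intervals $(D_{j-1},D_j)$.

Let $j_1<\dots<j_g$, where $g\geq0$, be the indices $j$ for which $(D_{j-1},D_j)$ contains some $E_i$. For $1\leq\ell\leq g$, let the numbers $E_i$ in the interval with index $j_\ell$ be those with $u_\ell\leq i\leq w_\ell$. Also put
$$j_0=0,\qquad j_{g+1}=q+1,\qquad w_0=0,\qquad u_{g+1}=p.$$
Then
\begin{equation}\label{eq:consecutive}
u_\ell=w_{\ell-1}+1\qquad\text{for }1\leq\ell\leq g+1.
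\end{equation}
Divide the layers of $T\cp P_m$ into consecutive nonempty blocks
$$\mathcal A_1,\ \mathcal B_1,\ \mathcal A_2,\ \mathcal B_2,\ \dots,\ \mathcal B_g,\ \mathcal A_{g+1},$$
where $\mathcal A_\ell$ has $j_\ell-j_{\ell-1}$ layers and $\mathcal B_\ell$ has $w_\ell-u_\ell+1$ layers. This uses $(q+1)+(p-1)=m$ layers, as required.

\emph{The blocks $\mathcal B_\ell$.} For $1\leq\ell\leq g$, apply Lemma~\ref{lem:share} to $\mathcal B_\ell$ with $d=d_{j_\ell}$, taking the numbers $E_i-D_{j_\ell-1}$ for $u_\ell\leq i\leq w_\ell$ as $y_1,\dots,y_r$. We obtain connected sets for the term $n-d_{j_\ell}$ and for the terms $n+e_i$ with $u_\ell<i\leq w_\ell$. What remains of $\mathcal B_\ell$ is the copy of a set $L_\ell$ in its first layer and the copy of a set $R_\ell$ in its last layer, where
\begin{equation}\label{eq:ends}
|L_\ell|=E_{u_\ell}-D_{j_\ell-1}\qquad\text{and}\qquad |R_\ell|=D_{j_\ell}-E_{w_\ell}.
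\end{equation}
The lemma also gives a connected set $U_\ell\subseteq V\setminus L_\ell$ of size $n-d_{j_\ell}$. Put $R_0=L_{g+1}=\emptyset$ and $U_{g+1}=V$. The formulas in \eqref{eq:ends} then hold for $R_0$ and $L_{g+1}$ as well.

\emph{The blocks $\mathcal A_\ell$.} Let $1\leq\ell\leq g+1$. By \eqref{eq:sorted}, the terms $n-d_j$ with $j_{\ell-1}<j<j_\ell$ are weakly increasing and at most $|U_\ell|$. Apply Lemma~\ref{lem:collect} to $\mathcal A_\ell$ with these terms and with $U=U_\ell$. We obtain a connected set for each of these terms, and the rest of $\mathcal A_\ell$ is a connected set $Q_\ell$ with
$$|Q_\ell|=n+\sum_{j_{\ell-1}<j<j_\ell}d_j=n+D_{j_\ell-1}-D_{j_{\ell-1}}.$$

\emph{The remaining vertices.} Add to $Q_\ell$ the copy of $R_{\ell-1}$ left in the preceding block and the copy of $L_\ell$ left in the following block. The set $Q_\ell$ contains the first layer of $\mathcal A_\ell$. Since $L_\ell\subseteq V\setminus U_\ell$, it also contains the copy of $L_\ell$ in the last layer of $\mathcal A_\ell$. So every added vertex has a neighbour in $Q_\ell$, and the enlarged set is connected. By \eqref{eq:ends} and \eqref{eq:consecutive}, its size is
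$$|R_{\ell-1}|+|Q_\ell|+|L_\ell|=n+E_{u_\ell}-E_{w_{\ell-1}}=n+e_{u_\ell}.$$
The terms $n+e_{u_1},\dots,n+e_{u_{g+1}}$ were the only ones still without a set, and every vertex now lies in exactly one set. Hence the sequence is realizable.
\end{proof}

\begin{example}\label{ex:claw}
Let $T$ be the claw with centre $c$ and leaves $v_1,v_2,v_3$. Take $m=5$ and the sequence $(8,5,5,1,1)$. Then $(E_1,E_2,E_3)=(4,5,6)$ and $(D_1,D_2)=(3,6)$, so $g=1$ and $j_1=2$. The blocks $\mathcal A_1,\mathcal B_1,\mathcal A_2$ have $2,2,1$ layers. One outcome of the construction is shown below, where the columns are the layers and the entry $i$ marks the $i$th part.
$$\begin{array}{c|cc|cc|c}
&\multicolumn{2}{c|}{\mathcal A_1}&\multicolumn{2}{c|}{\mathcal B_1}&\mathcal A_2\\ \hline
c&1&4&5&2&3\\
v_1&1&1&1&3&3\\
v_2&1&1&2&2&3\\
v_3&1&1&2&2&3
\end{array}$$
\end{example}

\section{The partitionability of general products}\label{sec:products}

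The main result now follows from the reduction in Subsection~\ref{subsec:reduction}.

\begin{theorem}\label{the:main}
Let $H$ be a traceable graph with $m$ vertices. If $G$ is $k$-partitionable, then $G\cp H$ is $km$-partitionable.

In particular, if $G$ is arbitrarily partitionable, then so is $G\cp H$.
\end{theorem}

\begin{proof}
By Theorem~\ref{the:tree} and Lemma~\ref{lem:reduction}, the graph $G\cp P_m$ is $km$-partitionable. It is isomorphic to a spanning subgraph of $G\cp H$, which gives the first statement. If $G$ is arbitrarily partitionable with $n$ vertices, take $k=n$. Then the $nm$-vertex graph $G\cp H$ is $nm$-partitionable, and so it is arbitrarily partitionable.
\end{proof}

The theorem also holds for the strong and lexicographic products, since each contains the Cartesian product as a spanning subgraph.

\begin{remark}\label{rem:nontraceable}
For every traceable $H$, the second statement covers products that have no Hamiltonian path. Baudon, Foucaud, Przyby{\l}o and Wo\'zniak \cite{BFPW} showed that deleting two vertices from an arbitrarily partitionable graph can leave arbitrarily many components. Choose such a graph $G$ for which at least $2m+2$ components are left. Deleting the corresponding $2m$ vertices from $G\cp H$ also leaves at least $2m+2$ components, so $G\cp H$ is not traceable.
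\end{remark}

Combining Theorems~\ref{the:GL} and~\ref{the:main} gives the following.

\begin{corollary}\label{cor:GL}
If $G$ is $k$-connected and $H$ is a traceable graph with $m$ vertices, then $G\cp H$ is $km$-partitionable.
\end{corollary}

For comparison, suppose that $G$ has a vertex of degree $k$. Then $G\cp P_m$ has a vertex of degree at most $k+1$, so applying Theorem~\ref{the:GL} directly to the product gives at most $k+1$ parts. The value $km$ is best possible in both Theorem~\ref{the:main} and Corollary~\ref{cor:GL}, as the standard count of components at a vertex cut shows.

\begin{proposition}\label{prop:sharp}
For all $k,m\geq1$ there is a $k$-connected, and hence $k$-partitionable, graph $G$ such that $G\cp H$ is not $(km+1)$-partitionable for any $m$-vertex graph $H$.
\end{proposition}

\begin{proof}
Let $G$ be the complete bipartite graph $K_{k,N}$ with $N=2(km+1)$, and let $K$ be its vertex class of size $k$. This graph is $k$-connected. Since $(k+N)m\geq(km+1)(m+1)$, there is a sequence of $km+1$ integers, each greater than $m$, with sum $(k+N)m$. After deleting $K\times V(H)$ from $G\cp H$, every component has at most $m$ vertices. In a realization of the sequence, each of the $km+1$ parts would therefore meet $K\times V(H)$. This is impossible because that set has only $km$ vertices.
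\end{proof}

\section{Further avenues}\label{sec:further}

It remains to decide whether the Cartesian product of two arbitrarily partitionable graphs is arbitrarily partitionable when neither factor is traceable; see \cite{BBKMPW}. By Lemma~\ref{lem:reduction}, a positive answer to the following question would be enough.

\begin{question}\label{que:AP}
If $H$ is an arbitrarily partitionable graph with $m$ vertices, is $T\cp H$ $m$-partitionable for every tree $T$?
\end{question}

The hypothesis on $H$ is necessary, since $T$ may be a single vertex. Our proof of Theorem~\ref{the:tree} needs the layers, and the blocks that they form, to be adjacent in a prescribed order. An arbitrarily partitionable graph supplies connected blocks of the right sizes, but it gives no control over which of them are adjacent.

\begin{thebibliography}{99}

\bibitem{BBP} D. Barth, O. Baudon and J. Puech, Decomposable trees: a polynomial algorithm for tripodes, \emph{Discrete Appl. Math.} 119 (2002), 205--216.

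\bibitem{BF} D. Barth and H. Fournier, A degree bound on decomposable trees, \emph{Discrete Math.} 306 (2006), 469--477.

\bibitem{BBKMPW} O. Baudon, J. Bensmail, R. Kalinowski, A. Marczyk, J. Przyby{\l}o and M. Wo\'zniak, On the Cartesian product of an arbitrarily partitionable graph and a traceable graph, \emph{Discrete Math. Theor. Comput. Sci.} 16 (2014), 225--232.

\bibitem{BFPW} O. Baudon, F. Foucaud, J. Przyby{\l}o and M. Wo\'zniak, On the structure of arbitrarily partitionable graphs with given connectivity, \emph{Discrete Appl. Math.} 162 (2014), 381--385.

\bibitem{EGZ} P. Erd\H{o}s, A. Ginzburg and A. Ziv, Theorem in the additive number theory, \emph{Bull. Res. Council Israel} 10F (1961), 41--43.

\bibitem{Gyori} E. Gy\H{o}ri, On division of graphs to connected subgraphs, in \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 485--494.

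\bibitem{HW} M. Hor\v{n}\'ak and M. Wo\'zniak, Arbitrarily vertex decomposable trees are of maximum degree at most six, \emph{Opuscula Math.} 23 (2003), 49--62.

\bibitem{HPS} I. Hrastnik Ladinek, T. Paj Erker and S. \v{S}pacapan, Hamiltonicity of Cartesian products of trees with odd paths, arXiv:2607.09270.

\bibitem{KW} L. Kao and C.-w. Weng, The relation between Hamiltonian and $1$-tough properties of the Cartesian product graphs, arXiv:2003.03084.

\bibitem{LWM} F. Liu, B. Wu and J. Meng, Partitioning the Cartesian product of a tree and a cycle, \emph{Appl. Math. Comput.} 332 (2018), 90--95.

\bibitem{Lovasz} L. Lov\'asz, A homology theory for spanning trees of a graph, \emph{Acta Math. Acad. Sci. Hungar.} 30 (1977), 241--251.

\end{thebibliography}

\end{document}
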